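\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\si{\sigma}
\def\ze{\zeta}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\Om{\Omega}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cZ{\mathcal Z}
\def\I{\mathfrak i}
\def\prt{\partial}
\def\Wr{\textnormal{Wr}}
\def\Re{\textnormal{Re}\,}
\def\Im{\textnormal{Im}\,}
\def\lr#1{\langle#1\rangle}

\begin{document}

\title{Large-Degree Asymptotics in the Gromov-Witten Theory\\
of Higher-Dimensional Calabi-Yau Complete Intersections}
\author{Claude}
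\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the large-degree asymptotics of every primary Gromov-Witten invariant
of every projective Calabi-Yau complete intersection of dimension at least four.
The power of the degree depends on the constraints, and the behavior changes when
the codimension of a constraint reaches half the dimension.
Below this threshold, the constraints interact only through a universal rational number.
In dimension $2\nu\!+\!1$, it is the number of lines in~$\P^{\nu}$ meeting
linear subspaces of the given codimensions.
It follows that all genus-zero BPS numbers with linear constraints are positive
in sufficiently high degrees.
For these manifolds, this answers a question of Zinger on the sharpness of
exponential bounds for GW-invariants.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\subsection{Background and Motivation}
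\label{backgr_subs}

A mirror formula computes Gromov-Witten invariants one degree at a time, but the change
of variables it involves conceals their size and even their sign.
For a quintic threefold, the behavior of the mirror family at its conifold point
led to the prediction \cite{CDGP,BCOV} that the genus-$g$ invariants grow like
$$d^{2g-3}(\ln d)^{2g-2}Q_c^{-d}$$
for a constant~$Q_c$; see~\cite{AKP} for a recent refinement.
For~$\P^2$, asymptotics of comparable precision are established in \cite{TW} and~\cite{GTX}.
This paper concerns Calabi-Yau manifolds of dimension $D\!\ge\!4$.
Their rational curves are expected to move in families of dimension $D\!-\!3$, and there is
a sequence of invariants for each way of imposing $D\!-\!3$ conditions.

Let $X\!\subset\!\P^{n-1}$ be a smooth complete intersection of multi-degree
$\ba\!=\!(a_1,\ldots,a_l)$ with
$$a_1,\ldots,a_l\ge2,\qquad a_1+\ldots+a_l=n,\qquad D\equiv\dim X=n\!-\!1\!-\!l\ge4.$$
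We write $\lr\ba\!=\!a_1\cdots a_l$ and $\ba^{\ba}\!=\!a_1^{a_1}\cdots a_l^{a_l}$,
and denote the hyperplane class by~$H$.
A tuple $\bb\!=\!(b_1,\ldots,b_k)$ of positive integers will be called {\tt admissible} if
$\sum(b_i\!-\!1)\!=\!D\!-\!3$.
For such a tuple, let
$$N_d(\bb)=\lr{H^{b_1},\ldots,H^{b_k}}^X_{0,d}\,.$$
Let $N_{1,d}$ be the genus-one degree-$d$ invariant with no insertions.
These numbers account for all primary GW-invariants of~$X$ in positive degrees.
The invariants of genus at least two vanish for dimensional reasons, as do
the genus-zero invariants with two or more primitive insertions.
Those with exactly one primitive insertion vanish by monodromy invariance.
In genus one, only divisors can be inserted.

Zinger computed the two-point numbers $N_d(b_1,b_2)$ for hypersurfaces in~\cite{Z1}
and used them to compute~$N_{1,d}$ in~\cite{Z2}.
These results are extended to complete intersections in \cite{PoZ} and~\cite{Po}.
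The multi-point formulas of~\cite{Z3} show that $|N_d(\bb)|$ grows at most exponentially.
Question~2.6 in~\cite{Z4} asks whether such bounds are sharp and reflect actual asymptotics.
Theorem~\ref{main_thm} answers this question for all of the above sequences,
with the exact powers of $d$ and $\ln d$ and with explicit positive constants.
The idea of reading the growth off the conifold point comes from \cite{CDGP} and~\cite{BCOV}.
The dependence on the constraints, which is the main content of this paper,
does not seem to have been predicted.

\subsection{Main Theorem}
\label{mainthm_subs}

As in \cite{Z1} and~\cite{PoZ}, define $I_{p,q}(t)$ by
\begin{equation}\label{Idfn_e}
\sum_{q=0}^{\infty}I_{0,q}(t)w^q=e^{wt}\sum_{d=0}^{\infty}e^{dt}\,
\frac{\prod_{i=1}^{l}\prod_{s=1}^{a_id}(a_iw\!+\!s)}{\prod_{s=1}^{d}(w\!+\!s)^n},
\qquad I_{p,q}=\frac{d}{dt}\bigg(\frac{I_{p-1,q}}{I_{p-1,p-1}}\bigg).
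\end{equation}
We view $I_p\!\equiv\!I_{p,p}$ as a power series in $x\!=\!\ba^{\ba}e^t$ and set
$$T=\frac{I_{0,1}}{I_{0,0}},\qquad Q=e^T,\qquad K_p=\frac{I_p}{I_1},\qquad
\ka_b=K_1K_2\cdots K_b,\qquad \nu=\frac{D\!-\!1}{2}\,.$$
By Lemma~\ref{anal_lmm} below, $Q$ has a limit $Q_c\!\in\!(0,1)$ as $x\!\to\!1$,
and $I_p$ has a limit $I_p(1)\!\in\!\R^+$ if $p\!<\!\nu$.
The same lemma involves constants $c_p\!\in\!\R^+$ for $2\!\le\!p\!\le\!D/2$;
they are given explicitly by~\eqref{cp_e}.
Let
$$A=\frac1{I_0(1)^2I_1(1)^{D-1}},\qquad
\bar\ka_b=\begin{cases}\ka_b(1),&\hbox{if}~b\!<\!\nu;\\
c_{\nu}\,\ka_{\nu-1}(1),&\hbox{if}~b\!=\!\nu.\end{cases}$$

We next define a rational number $\La(\bb)$ that depends only on the admissible tuple~$\bb$.
Let
$$\be_i=b_i\!-\!1,\qquad M=\Big\lfloor\frac{D\!-\!3}2\Big\rfloor,\qquad
h_{\be}=\frac{w_1^{\be+1}-w_2^{\be+1}}{w_1-w_2}\,.$$
Thus, $b_i\!\le\!\nu$ if and only if $\be_i\!\le\!M$.
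Square brackets will denote the coefficient of a monomial.
If $D$ is odd, let
\begin{equation}\label{Laodd_e}
\La(\bb)=\big[w_1^{M+1}w_2^M\big]\,(w_1\!-\!w_2)\prod_{i=1}^k h_{\be_i}
=\dim\bigg(\bigotimes_{i=1}^k\textnormal{Sym}^{\be_i}\C^2\bigg)^{\textnormal{SL}_2}.
\end{equation}
This is the number of lines in $\P^{\nu}$ meeting general linear subspaces of codimensions
$b_1,\ldots,b_k$.
If $D$ is even, we take another variable~$\si$ and put
$$\tau=1\!-\!\si,\qquad g_{\be}=\si w_1^{\be}+\tau w_2^{\be},\qquad
\omega=\tau w_1+\si w_2.$$
Note that $h_{\be}\!-\!g_{\be}\!=\!\omega h_{\be-1}$.
Let $\cL\!:\R[\si]\!\to\!\R$ be the linear map such that
\begin{equation}\label{cL_e}
\cL(1)=\cL(\si)=0,\qquad
\cL\big(\si^{i+1}\tau^{j+1}\big)=\frac1{2\pi}\int_0^1\!\frac{\si^i\tau^j\,d\si}{\sqrt{\si\tau}}
=\frac{(\frac12)_i(\frac12)_j}{2\,(i\!+\!j)!}\quad\forall\,i,j\!\ge\!0,
\end{equation}
where $(z)_i\!=\!z(z\!+\!1)\cdots(z\!+\!i\!-\!1)$.
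In this case, let
\begin{equation}\label{Laeven_e}
\La(\bb)=\cL\bigg(\big[w_1^Mw_2^M\big]\,
\frac{h_{\be_1}\cdots h_{\be_k}-g_{\be_1}\cdots g_{\be_k}}{\omega}\bigg).
\end{equation}
For example, if $D\!=\!8$, then $\La(3,3,2)\!=\!1$, $\La(3,2,2,2)\!=\!\frac32$,
and $\La(2,2,2,2,2)\!=\!\frac{23}8$.
We write $\sim$ between two quantities whose ratio tends to~$1$.

\begin{thm}\label{main_thm}
Let $X$ be a Calabi-Yau complete intersection of dimension $D\!\ge\!4$ and
$\bb\!=\!(b_1,\ldots,b_k)$ be an admissible tuple with largest entry~$b_1$.
The following hold as $d\!\to\!\infty$.
\begin{enumerate}[label=(\arabic*)]
\item\label{low_it} If $b_1\!\le\!\nu$ and exactly $j$ entries of $\bb$ equal~$\nu$,
then $\La(\bb)\!>\!0$ and
$$N_d(\bb)\sim\frac{\lr\ba A\,\La(\bb)}{\bar\ka_{b_1}\cdots\bar\ka_{b_k}}\cdot
\frac{d^{k-3}}{(\ln d)^j}\,Q_c^{-d}.$$
\item\label{high_it} If $b_1\!>\!\nu$ and $p\!=\!D\!-\!b_1$, then
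$$N_d(\bb)\sim\frac{\lr\ba\,c_p\,\bar\ka_{p-1}}{\bar\ka_{b_2}\cdots\bar\ka_{b_k}}\cdot
\frac{d^{k-3}}{d^{\,b_1-\nu}}\,Q_c^{-d}.$$
\item\label{g1_it} The genus-one invariants satisfy
$$N_{1,d}\sim\frac{Q_c^{-d}}{48\,d}\cdot
\begin{cases}D\!+\!1,&\hbox{if $D$ is odd};\\ D\!-\!2,&\hbox{if $D$ is even}.\end{cases}$$
\end{enumerate}
\end{thm}

The table below lists the order of $Q_c^dN_d(\bb)$ in the first four dimensions.

\begin{center}
\begin{tabular}{c|lllll}
\hline
$D$&\multicolumn{5}{l}{constraints $\bb$: order of growth}\\
\hline
4& $(2)\!:d^{-5/2}$\\
5& $(3)\!:d^{-3}$& $(2,2)\!:d^{-1}(\ln d)^{-2}$\\
6& $(4)\!:d^{-7/2}$& $(3,2)\!:d^{-3/2}$& $(2,2,2)\!:1$\\
7& $(5)\!:d^{-4}$& $(4,2)\!:d^{-2}$& $(3,3)\!:d^{-1}(\ln d)^{-2}$&
$(3,2,2)\!:(\ln d)^{-1}$& $(2,2,2,2)\!:d$\\
\hline
\end{tabular}
\end{center}

The genus-zero BPS numbers $n_d(\bb)$ of Klemm and Pandharipande~\cite{KP} are defined by
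$$N_d(\bb)=\sum_{m|d}m^{k-3}n_{d/m}(\bb).$$
They are integers by~\cite{IP}.
By M\"obius inversion and Theorem~\ref{main_thm}, $n_d(\bb)\!-\!N_d(\bb)$ is bounded by
$Q_c^{-d/2}$ times a power of~$d$.
This gives the following.

\begin{crl}\label{BPS_crl}
For every admissible tuple~$\bb$, $n_d(\bb)\!\sim\!N_d(\bb)$.
In particular, $n_d(\bb)\!>\!0$ for all sufficiently large~$d$, and
$n_{d+1}(\bb)/n_d(\bb)\!\to\!Q_c^{-1}$.
\end{crl}

{\it Remark 1:} The virtual class of the space of two-pointed rational curves pushes forward to
$X\!\times\!X$.
By Theorem~\ref{main_thm}, the resulting class concentrates in its middle K\"unneth
components as $d\!\to\!\infty$.
If $D$ is odd, the curves of high degree thus behave numerically like lines in~$\P^{\nu}$,
although they are expected to sweep out a subvariety of dimension~$2\nu\!-\!1$.

{\it Remark 2:} Our results are asymptotic.
We do not prove that the BPS numbers are positive in every degree, nor that they
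count actual curves on a general~$X$.
Threefolds are not treated.

\subsection{Outline of the Proof}
\label{outline_subs}

We use three published inputs.
The first is the two-point mirror formula of \cite{Z1} and~\cite{PoZ}:
\begin{equation}\label{2pt_e}
\lr\ba+\sum_{d=1}^{\infty}d\,N_d(p\!-\!1,D\!-\!p)\,Q^d=\lr\ba K_p
\qquad\hbox{if}\quad 2\le p\le D\!-\!1.
\end{equation}
The second is the pair of identities of \cite{ZaZ} and~\cite{Po},
$$I_p=I_{D+1-p}\qquad\hbox{and}\qquad I_0I_1\cdots I_{D+1}=(1\!-\!x)^{-1}.$$
They imply that
\begin{equation}\label{Yuk_e}
\ka_b\,\ka_{D-b}=\ka_D=\frac1{(1\!-\!x)I_0^2I_1^D}\qquad\hbox{if}\quad 0<b<D.
\end{equation}
The third is the genus-one mirror formula of \cite{Z2} and~\cite{Po}.
It has the form
\begin{equation}\label{g1_e}
\sum_{d=1}^{\infty}N_{1,d}Q^d=-\lambda\ln(1\!-\!x)+\lambda'(T\!-\!t)
+\sum_{0\le p\le\nu}\!\lambda_p\ln I_p\,,
\end{equation}
where $48\lambda$ is $D\!+\!1$ if $D$ is odd and $D\!-\!2$ if $D$ is even.
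The values of the rational constants $\lambda'$ and~$\lambda_p$ will not matter.

Let $v\!=\!\ln(Q_c/Q)$ and $\prt\!=\!d/dT\!=\!-d/dv$.
We work on domains of the form
$$\De=\big\{Q\!\in\!\C\!:\,|Q|\!<\!Q_c\!+\!\ep,~Q\!\neq\!Q_c,~|\arg(Q\!-\!Q_c)|\!>\!\phi\big\},
\qquad \ep>0,\quad 0<\phi<\pi/2.$$
All estimates involving $v$ refer to $v\!\to\!0$ in such a domain.
By Cauchy's formula, they can be differentiated after shrinking~$\De$; we do so without comment.
For $\ga\!\in\!\R$, let
$$\Psi_{\ga}(v)=\begin{cases}\Ga(-\ga)\,v^{\ga},&\hbox{if}~\ga\!\not\in\!\{0,1,2,\ldots\};\\
\frac{(-1)^{\ga+1}}{\ga!}\,v^{\ga}\ln v,&\hbox{otherwise}.\end{cases}$$
Thus, $\prt\Psi_{\ga}\!=\!\Psi_{\ga-1}$ modulo polynomials.
We write $f\!\approx\!c\Psi_{\ga}$ if $f\!-\!c\Psi_{\ga}(v)$ is a polynomial in~$v$ plus
$O(|v|^{\ga+\delta})$ for some $\delta\!>\!0$.
Suppose $f\!=\!\sum f_dQ^d$ is holomorphic on~$\De$ and $c\!\neq\!0$.
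By the transfer theorems of Flajolet and Odlyzko~\cite{FO},
\begin{align}
\label{FO1_e} f\approx c\Psi_{\ga}\quad&\Longrightarrow\quad f_d\sim c\,d^{-\ga-1}Q_c^{-d},\\
\label{FO2_e} f\sim \frac{c\,m!}{v^{m+1}(-\ln v)^{j}}\quad&\Longrightarrow\quad
f_d\sim \frac{c\,d^m}{(\ln d)^j}\,Q_c^{-d}\qquad\hbox{for}~~m,j=0,1,2,\ldots
\end{align}

For an admissible tuple $\bb$ with $k\!\ge\!3$ entries, let
$$Z(\bb)=\lr\ba^{-1}\sum_{d=0}^{\infty}N_d(\bb)Q^d\qquad\hbox{and}\qquad
\cZ(\bb)=\ka_{b_1}\cdots\ka_{b_k}Z(\bb).$$
Theorem~\ref{main_thm} follows from the next three lemmas.

\begin{lmm}\label{anal_lmm}
The limits $Q_c\!\in\!(0,1)$ and $I_p(1)\!\in\!\R^+$, with $p\!<\!\nu$, exist.
As functions of~$Q$, the series $x$, $T\!-\!t$, and $I_0^{\pm1},\ldots,I_D^{\pm1}$
extend holomorphically over a domain~$\De$ on which $x\!\neq\!1$.
Furthermore, there exist $c_p\!\in\!\R^+$ such that
$$1\!-\!x\sim \frac{v}{I_1(1)},\qquad I_p\to I_p(1)~~\hbox{if}~p\!<\!\nu,\qquad
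K_p\approx c_p\Psi_{\nu-p}~~\hbox{if}~2\!\le\!p\!\le\!D/2.$$
\end{lmm}

\begin{lmm}\label{high_lmm}
Every $Z(\bb)$ extends holomorphically over~$\De$.
If $b_1\!>\!\nu$ and $p\!=\!D\!-\!b_1$, then
$$Z(\bb)\approx\frac{c_p\,\bar\ka_{p-1}}{\bar\ka_{b_2}\cdots\bar\ka_{b_k}}\,\Psi_{\nu-p-(k-3)}.$$
\end{lmm}

\begin{lmm}\label{low_lmm}
If $b_1,\ldots,b_k\!\le\!\nu$, then $\La(\bb)\!>\!0$ and
$\cZ(\bb)\sim A\,\La(\bb)\,(k\!-\!3)!\,v^{2-k}$.
\end{lmm}

By Lemma~\ref{anal_lmm} and~\eqref{Yuk_e},
\begin{equation}\label{kalim_e}
\ka_b\to\bar\ka_b~~\hbox{if}~b\!<\!\nu,\qquad
\ka_{\nu}\sim-\bar\ka_{\nu}\ln v~~\hbox{if $D$ is odd},\qquad \ka_D\sim A/v.
\end{equation}
Taking logarithms in Lemma~\ref{anal_lmm} and differentiating, we also find that
\begin{equation}\label{slow_e}
\prt^s\ln I_p=o(|v|^{-s}),\quad \prt^s\ln\ka_p=o(|v|^{-s})\qquad
\hbox{if}\quad p\le\nu,~s\ge1.
\end{equation}
If $k\!\ge\!3$, part~\ref{low_it} of Theorem~\ref{main_thm} follows from
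Lemma~\ref{low_lmm}, \eqref{kalim_e}, and~\eqref{FO2_e}.
Part~\ref{high_it} follows from Lemma~\ref{high_lmm} and~\eqref{FO1_e}, since
$p\!-\!\nu\!-\!1\!=\!\nu\!-\!b_1$.
Appending the entry~$1$ to~$\bb$ multiplies both sides in \ref{low_it} and~\ref{high_it} by~$d$;
this settles the cases $k\!=\!1,2$.
By~\eqref{slow_e}, the $\prt$-derivative of~\eqref{g1_e} is asymptotic to~$\lambda/v$.
Part~\ref{g1_it} thus follows from~\eqref{FO2_e}.

Lemma~\ref{anal_lmm} is proved in Section~\ref{anal_sec}.
The disk $|Q|\!<\!Q_c$ corresponds to a region extending beyond the disk $|x|\!<\!1$ on which
the series~$I_p$ are defined.
We therefore have to control their zeros on a larger domain.
Lemmas~\ref{high_lmm} and~\ref{low_lmm} are proved in Section~\ref{asympt_sec}.
The associativity relations determine all $Z(\bb)$ from the series~$K_p$,
as in the reconstruction theorem of Kontsevich and Manin~\cite{KM}.
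These relations have terms of both signs, so the leading singularities could cancel.
We show that as $v\!\to\!0$ they reduce to a system of linear equations that depends
only on~$D$, and that \eqref{Laodd_e} and~\eqref{Laeven_e} provide its solution.
This solution turns out to be positive.

\section{Analytic Observations}
\label{anal_sec}

\subsection{Local Behavior and Duality}
\label{local_subs}

This section collects the facts on hypergeometric functions needed for Lemma~\ref{anal_lmm}.
In order to induct on the order of the differential equation, we allow arbitrary parameters
$0\!<\!\al_1\!\le\!\ldots\!\le\!\al_r\!<\!1$.
With $\theta\!=\!x\frac{d}{dx}$, let
$$L_{\al}=\theta^r-x\prod_{j=1}^r(\theta\!+\!\al_j),\qquad
\nu=r\!-\!1-\sum_{j=1}^r\al_j,\qquad
\mu(w)=\prod_{j=1}^r\frac{\Ga(\al_j\!+\!w)}{\Ga(\al_j)\Ga(1\!+\!w)}\,.$$
Let $\xi\!=\!\xi_1\cdots\xi_r$, where the $\xi_j$'s are independent random variables in $(0,1)$
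with densities
$$\frac{u^{\al_j-1}(1\!-\!u)^{-\al_j}}{\Ga(\al_j)\Ga(1\!-\!\al_j)}\,.$$
Thus, $\E\,\xi^w\!=\!\mu(w)$.
Define $f_0,f_1,\ldots$ by
\begin{equation}\label{fdfn_e}
\sum_{j=0}^{\infty}f_j(x)w^j=\E\,\frac{(x\xi)^w}{1-x\xi}\,.
\end{equation}
For $|x|\!<\!1$, this equals $\sum_d\mu(d\!+\!w)x^{d+w}$, which $L_{\al}$ takes to $\mu(w)w^rx^w$.
Thus, $f_0,\ldots,f_{r-1}$ is a basis of solutions of~$L_{\al}$.
The function $f_0$ is holomorphic on
$$\Om=\C-[1,\infty),$$
while $f_1,f_2,\ldots$ are real-analytic on all of~$\R^+$.
We denote the boundary values on $(1,\infty)$ from above and below by the superscripts $+$ and~$-$.
With Wronskians taken with respect to~$\theta$, let
$$W_p=\Wr(f_0,\ldots,f_{p-1}),\qquad V_p=\Wr(f_1,\ldots,f_p),\qquad W_0=V_0=1.$$
The monodromy around $x\!=\!0$ acts on $f_0,\ldots,f_{r-1}$ by a unitriangular matrix with
one Jordan block.
Thus, $W_p$ is holomorphic on~$\Om$, and $W_p(0)\!=\!1$.

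In the {\tt geometric case}, $r\!=\!D\!+\!1$ and the parameters are the fractions $s/a_i$ with
$0\!<\!s\!<\!a_i$.
The two definitions of~$\nu$ then agree.
The series~\eqref{fdfn_e} is the series~\eqref{Idfn_e} multiplied by
$$(\ba^{\ba})^w\mu(w)=\frac{\prod_i\Ga(1\!+\!a_iw)}{\Ga(1\!+\!w)^n}=1+O(w^2).$$
It follows that
\begin{equation}\label{IvsW_e}
T=f_1/f_0,\qquad I_0I_1\cdots I_p=W_{p+1}/W_p,\qquad \E\ln\xi=-\ln\ba^{\ba}.
\end{equation}

\begin{lmm}\label{local_lmm}
\begin{enumerate}[label=(\roman*)]
\item\label{at1_it} If $0\!\le\!p\!<\!\nu\!+\!1$, there are functions $F$ and $\tilde F$,
holomorphic at $x\!=\!1$, such that
$$W_{p+1}=F+\Psi_{\nu-p}(1\!-\!x)\,\tilde F\qquad\hbox{and}\qquad
\tilde F(1)=\frac{(-1)^pV_p(1)}{\prod_j\Ga(\al_j)}\,.$$
\item\label{atinf_it} If the $\al_j$'s are distinct and $p\!\le\!r$, then
$W_p\!\sim\!C(-x)^{-(\al_1+\ldots+\al_p)}$ uniformly as $x\!\to\!\infty$ in~$\Om$,
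for some $C\!\neq\!0$.
\end{enumerate}
\end{lmm}

{\it Proof:} \ref{at1_it}
Near $u\!=\!1$, the density $\varrho(u)$ of $\xi$ is $(1\!-\!u)^{\nu}/\Ga(\nu\!+\!1)$
times a holomorphic function whose value at~$1$ is $1/\prod\Ga(\al_j)$.
For $x\!>\!1$,
$$\Im f_0^+(x)=\frac{\pi}{x}\varrho(1/x)\qquad\hbox{and}\qquad
\Im\Psi_{\nu}(1\!-\!x)^+=\pi\frac{(x\!-\!1)^{\nu}}{\Ga(\nu\!+\!1)}\,.$$
We can thus choose $\tilde F$ so that $f_0\!-\!\Psi_{\nu}(1\!-\!x)\tilde F$ has no jump near~$1$.
Since $\nu\!>\!-1$, its singularity at~$1$ is removable.
This is the $p\!=\!0$ case.
In general, we expand $W_{p+1}$ along the column of~$f_0$.
All cofactors are holomorphic at~$1$, and the cofactor of $\theta^pf_0$ is $(-1)^pV_p$.

\ref{atinf_it} For $y\!=\!-x\!>\!0$, define $\tilde f_j(y)$ by
\begin{equation}\label{tif_e}
\sum_{j=0}^{\infty}\tilde f_j(y)w^j=\E\,\frac{(y\xi)^w}{1+y\xi}
=\frac1{2\pi\I}\int_{\Re s=-\al_1/2}\frac{\pi\,\mu(s)\,y^s}{\sin\pi(w\!-\!s)}\,ds.
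\end{equation}
These functions differ from the $f_j$'s by a unitriangular matrix and so have the same
Wronskians~$W_p$.
There is a basis of solutions $u_j\!=\!y^{-\al_j}(1\!+\!O(y^{-1}))$ given by convergent series.
Moving the contour to the left, we obtain
$$\tilde f_i=\sum_{j=1}^r\rho_j\,\Big([w^i]\frac{\pi}{\sin\pi(w\!+\!\al_j)}\Big)u_j
\qquad\forall\,i<r,$$
where $\rho_j\!\neq\!0$ is the residue of $\mu$ at~$-\al_j$.
The $i$th derivative of $\csc$ is $\csc$ times a polynomial of degree exactly~$i$ in~$\cot$.
Thus, the minor with $i\!<\!p$ and $j\!\le\!p$ is a nonzero multiple of the Vandermonde
determinant of $\cot\pi\al_1,\ldots,\cot\pi\al_p$.
The claim now follows from the Cauchy-Binet formula.

Let $\al^*\!=\!(1\!-\!\al_r,\ldots,1\!-\!\al_1)$.
We mark the objects associated with $\al^*$ by a star.

\begin{lmm}\label{dual_lmm}
If $0\!\le\!p\!\le\!r$, then $W_p$ and $W_{r-p}^*$ have the same zeros in~$\Om$.
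If $1\!\le\!p\!<\!r$, then
$$U_p\equiv\Wr(f_0^+,f_0^-,f_1,\ldots,f_{p-1})$$
and $V^*_{r-p-1}$ have the same zeros in $(1,\infty)$.
\end{lmm}

{\it Proof:} The formal adjoint of $L_{\al}$ with respect to $dx/x$ is $(-1)^rL_{\al^*}$.
Lagrange's identity thus gives a nondegenerate monodromy-invariant pairing of
the two spaces of solutions.
It has the form
$$\sum_{i+j\le r-1}\!\!\!C_{ij}(x)\,\theta^if\;\theta^jf^*.$$
Fix $x_0\!\neq\!0,1$.
By this formula, the solutions of $L_{\al}$ vanishing to order at least~$m$ at~$x_0$ form
the annihilator of the solutions of $L_{\al^*}$ vanishing to order at least $r\!-\!m$.
The Wronskian of an $m$-dimensional space of solutions is nonzero at~$x_0$ if and only if
this space is transverse to the former subspace.
Therefore, the Wronskians of a space of solutions and of its annihilator have the same zeros.

Let $\mathsf M_0$ and $\mathsf M_1$ be the monodromies around $0$ and~$1$, acting on solutions over
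the upper half-plane.
The span of $f_0,\ldots,f_{p-1}$ is $\ker(\mathsf M_0\!-\!1)^p$.
Its annihilator is the image of $(\mathsf M_0\!-\!1)^p$, which is spanned by
$f_0^*,\ldots,f^*_{r-p-1}$.
This gives the first claim.
The solution $f_0^+\!-\!f_0^-\!\neq\!0$ spans the image of $\mathsf M_1\!-\!1$.
Its annihilator is $\ker(\mathsf M_1\!-\!1)$, which is spanned by $f_1^*,\ldots,f_{r-1}^*$.
The two annihilators intersect in the span of $f_1^*,\ldots,f^*_{r-p-1}$.
This gives the second claim.

\subsection{On Zeros of the Wronskians}
\label{wronsk_subs}

The $p\!=\!1$ case of~\ref{W_it} below is a theorem of P\'olya;
it is applied to mirror maps in~\cite{KR}.
The argument for~\ref{V_it} is the composition formula of the theory of total positivity;
see~\cite{Ka}.

\begin{prp}\label{wronsk_prp}
For all $r\!\ge\!1$ and $\al$ as above,
\begin{enumerate}[label=(\alph*)]
\item\label{V_it} $(-1)^pV_p\!>\!0$ on $\R^+$ if $p\!<\!r$;
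\item\label{W_it} $W_p$ has no zeros in $\Om$ if $p\!\le\!r$, and $W_p\!\ge\!1$ on $[0,1)$
if $p\!\le\!\nu\!+\!1$;
\item\label{arg_it} if $\nu\!>\!1$, then $\arg W_2^+$ is nondecreasing on $(1,\infty)$,
tends to~$0$ at~$1$, and is at most $\pi(\al_1\!+\!\al_2)$.
\end{enumerate}
\end{prp}

{\it Proof:} We induct on~$r$.
If $r\!=\!1$, then $W_1\!=\!(1\!-\!x)^{-\al_1}$ and the claims are clear.

\ref{V_it} Let $\tilde f_j'$ be the functions~\eqref{tif_e} for the parameters
$\al_1,\ldots,\al_{r-1}$.
By the inductive assumption, $\Wr(\tilde f_0',\ldots,\tilde f_{p-1}')\!>\!0$ on~$\R^+$
for all $p\!<\!r$.
These functions thus form a Chebyshev system:
\begin{equation}\label{cheb_e}
\det\big(\tilde f'_{i-1}(y_j)\big)_{i,j\le p}>0\qquad\hbox{if}\quad 0<y_1<\ldots<y_p.
\end{equation}
Let
$$\mathsf k(x,y)=(1+x/y)^{-\al_r}=\E\,\frac{y}{y+x\xi_r}\,.$$
Since
$$\int_0^{\infty}\!\frac{u^w\,du}{(u\!+\!z)(1\!+\!u)}=\frac{\pi}{\sin\pi w}\cdot\frac{1-z^w}{1-z}
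\qquad\hbox{for}\quad z>0,~|w|<1,$$
the substitution $u\!=\!y\xi_1\cdots\xi_{r-1}$ gives
$$\sum_{j=0}^{\infty}w^j\!\int_0^{\infty}\!\mathsf k(x,y)\tilde f_j'(y)\frac{dy}y
=-\frac{\pi w}{\sin\pi w}\sum_{j=0}^{\infty}f_{j+1}(x)w^j.$$
Therefore,
$$(-1)^pV_p(x)=\int_{0<y_1<\ldots<y_p}\!\!\det\big(\theta^{i-1}\mathsf k(x,y_j)\big)\,
\det\big(\tilde f'_{i-1}(y_j)\big)\prod_{j=1}^p\frac{dy_j}{y_j}\,.$$
The ratio $\theta^i\mathsf k/\mathsf k$ is a polynomial of degree~$i$ in $-x/(x\!+\!y)$
with leading coefficient $(\al_r)_i\!>\!0$.
Since $-x/(x\!+\!y)$ increases with~$y$, the first determinant is positive.
The second is positive by~\eqref{cheb_e}.

\ref{W_it} and \ref{arg_it}.
The function $W_p$ depends continuously on~$\al$, and $W_p(0)\!=\!1$.
By Hurwitz's theorem, we can assume for~\ref{W_it} that the $\al_j$'s are distinct.
For $1\!\le\!p\!<\!r$, Jacobi's identity for Wronskians gives
$$\Wr(W_p^+,W_p^-)=\pm V_{p-1}U_p\qquad\hbox{and}\qquad
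\Wr(W_p^+,V_p)=\pm V_{p-1}W_{p+1}^+.$$
By~\ref{V_it} for $\al$ and $\al^*$ and by Lemma~\ref{dual_lmm}, the functions
$V_{p-1}$, $V_p$, and~$U_p$ have no zeros in $(1,\infty)$.
Since $W_p^-$ is the conjugate of~$W_p^+$, it follows that on $(1,\infty)$
\begin{equation}\label{Imneq0_e}
W_p^+\neq0,\qquad \theta\arg W_p^+\neq0,\qquad
\Im\frac{W_{p+1}^+}{W_p^+}=\pm\frac{V_p}{V_{p-1}}\,\theta\arg W_p^+\neq0.
\end{equation}
This holds whether or not the $\al_j$'s are distinct, so~\ref{arg_it} also
passes to the limit in~$\al$.

By~\eqref{fdfn_e}, $W_1\!=\!f_0$ has no zeros in~$\Om$ and is at least~$1$ on $[0,1)$.
Suppose $1\!\le\!p\!\le\!\nu$ and the same holds for~$W_p$.
Then $R\!\equiv\!W_{p+1}/W_p$ is holomorphic on~$\Om$.
By Lemma~\ref{local_lmm}, it grows at most logarithmically at~$1$ and decays like
$|x|^{-\al_{p+1}}$ at infinity.
By Cauchy's formula,
$$R(x)=\frac1{\pi}\int_1^{\infty}\frac{\Im R^+(u)}{u-x}\,du.$$
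The numerator has constant sign by~\eqref{Imneq0_e}, and this sign is positive because $R(0)\!=\!1$.
Thus, $R$ has no zeros in~$\Om$ and is at least~$1$ on $[0,1)$.
This establishes~\ref{W_it} for all $p\!\le\!\nu\!+\!1$.
If $p\!>\!\nu\!+\!1$, then $r\!-\!p\!<\!\nu^*\!+\!1$ and Lemma~\ref{dual_lmm} applies.

Finally, suppose $\nu\!>\!1$.
Then $W_2$ has a positive limit at~$1$, and so $\arg W_2^+$ tends to~$0$ there.
It is monotone by~\eqref{Imneq0_e}.
Since $W_2\!>\!0$ on the negative axis, it tends to $\pi(\al_1\!+\!\al_2)$ at infinity by
Lemma~\ref{local_lmm}\ref{atinf_it}.

\subsection{Proof of Lemma~\ref{anal_lmm}}
\label{mirmap_subs}

We now return to the geometric case, so that $r\!\ge\!5$ and $\nu\!\ge\!3/2$.
By~\eqref{IvsW_e}, Lemma~\ref{local_lmm}, and Proposition~\ref{wronsk_prp},
$I_0^{\pm1},\ldots,I_D^{\pm1}$ and $T\!-\!t$ are holomorphic on~$\Om$.
For the same reason, $I_p$ has a positive limit at~$1$ if $p\!<\!\nu$, and $T$ has the limit
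$$T_c=f_1(1)/f_0(1)<0.$$
We first show that the cut does not meet the disk $|Q|\!\le\!Q_c\!\equiv\!e^{T_c}$ away
from $x\!=\!1$.
The resulting behavior of $x(Q)$ agrees with Conjecture~1.7 of Krattenthaler and Rivoal~\cite{KR}.

\begin{lmm}\label{cut_lmm}
For every $x_0\!>\!1$, the infimum of $\Re T^+$ over $[x_0,\infty)$ is greater than~$T_c$.
\end{lmm}

{\it Proof:} Consider the plane curve $\ze(x)\!=\!-1/T^+(x)\!=\!-f_0^+(x)/f_1(x)$, $x\!\in\!\R^+$.
Let $\mathbb D$ be the closed disk with diameter $[0,\ze(1)]$.
The condition $\Re T^+\!>\!T_c$ is equivalent to $\ze\!\not\in\!\mathbb D$.
We need to show that $\ze([x_0,\infty))$ stays at a positive distance from~$\mathbb D$.

Since $\theta\ze\!=\!W_2^+/f_1^2$, the direction of the curve is $\varphi(x)\!=\!\arg W_2^+(x)$.
It is zero for $x\!\le\!1$.
By Proposition~\ref{wronsk_prp}\ref{arg_it}, it is nondecreasing and at most
$\pi(\al_1\!+\!\al_2)\!\le\!\pi$.
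As long as $\varphi\!\le\!\pi/2$, the function $\Re\ze$ is nondecreasing, and it strictly
increases near $x\!=\!1$.
This takes care of such points~$x$.
Let $a$ be the largest of the degrees~$a_i$.
If $a\!\ge\!6$, then $\al_1\!+\!\al_2\!\le\!3/a\!\le\!1/2$ and there are no other points.

Suppose $a\!\le\!5$.
For $0\!<\!s\!<\!\al_1\!=\!1/a$, \eqref{fdfn_e} gives
$$\int_0^{\infty}\!\!f_0^+(x)\,x^s\frac{dx}x=\mu(-s)\frac{\pi e^{\pi\I s}}{\sin\pi s}
\qquad\hbox{and}\qquad
-\int_0^{\infty}\!\!f_1(x)\,x^s\frac{dx}x=\mu(-s)\frac{\pi^2}{\sin^2\pi s}\,;$$
for the first integral, rotate the contour onto the negative axis.
Since $f_1\!<\!0$, the point
$$P_s=\pi^{-1}e^{\pi\I s}\sin\pi s$$
is a weighted average of the values of~$\ze$.
Thus, $P\!\equiv\!P_{\min(1/a,1/4)}$ lies in the closed convex hull of the curve.

The set of parameters is preserved by $\al_j\!\to\!1\!-\!\al_j$, and so
$\mu(d)\!\le\!\big((\frac12)_d/d!\big)^r\!\le\!(\pi d)^{-5/2}$ for $d\!\ge\!1$.
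Therefore,
$$f_0(1)=\sum_{d=0}^{\infty}\mu(d)<1.08\qquad\hbox{and}\qquad
-f_1(1)\ge-\E\ln\xi=\ln\ba^{\ba}\ge\max\big(r\ln4,\,a\ln a\big).$$
It follows that $|T_c|\!>\!6.4\!>\!2\pi$, and that $|T_c|\!>\!7.4\!>\!2\pi/\sin(2\pi/5)$ if $a\!=\!5$.
In all cases, $\Re P\!>\!\ze(1)$ and $\Im P\!>\!\frac12\Re P$.
Thus, $\mathbb D$ lies in the open quadrant
$$\big\{z\!\in\!\C\!:\,\Re z\!<\!\Re P,~\Im z\!<\!\Im P\big\}.$$
Since $\varphi$ is nondecreasing with values in $[0,\pi]$, the whole curve lies to the left of
each of its tangent lines.
So does~$P$:
$$\cos\varphi(x)\;\Im\!\big(P\!-\!\ze(x)\big)-\sin\varphi(x)\;\Re\!\big(P\!-\!\ze(x)\big)\ge0.$$
If $\varphi(x)\!>\!\pi/2$, this inequality forces $\ze(x)$ to lie outside of the quadrant.
This completes the proof of Lemma~\ref{cut_lmm}.

The function $Q\!=\!e^T$ is holomorphic on~$\Om$.
Its only zero is a simple zero at $x\!=\!0$.
Since $\theta T\!=\!I_1\!\neq\!0$, it is a local biholomorphism, and
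$$Q-Q_c\sim Q_cI_1(1)(x\!-\!1)\qquad\hbox{as}\quad x\to1.$$
As $x\!\to\!\infty$ in the closed upper half-plane, $T$ has a limit in $\C\!\cup\!\{\infty\}$,
being a ratio of two solutions at a regular singular point with real exponents.
By the proof of Lemma~\ref{cut_lmm}, this limit is finite and its real part exceeds~$T_c$.
Thus, no boundary value of $Q$ on~$\Om$ lies in the domain~$\De$ with $\phi\!=\!\pi/4$
and $\ep$ small.
The map $Q^{-1}(\De)\!\to\!\De$ is then proper and so is a covering.
It has one sheet, because $Q^{-1}(0)\!=\!\{0\}$.
Its inverse $x(Q)$ tends to~$1$ as $Q\!\to\!Q_c$.
Indeed, any other limit point would lie in~$\Om$ and would provide second preimages for
the points of $(0,Q_c)$ near~$Q_c$.
This proves all of Lemma~\ref{anal_lmm} except for its last statement.

Let $2\!\le\!p\!\le\!D/2$ and $u\!=\!1\!-\!x$, so that $\nu\!-\!p\!\ge\!-\frac12$.
By~\eqref{IvsW_e},
$$K_p=W_{p+1}\cdot\frac{W_{p-1}W_1^2}{W_p^2\,W_2}\,.$$
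By Lemma~\ref{local_lmm}\ref{at1_it}, the second factor is a polynomial in~$u$
with a positive constant term, up to $O(|u^{\nu-p+1}\ln u|)$.
Similarly, $v\!=\!T_c\!-\!T$ is a polynomial in~$u$ with lowest term $I_1(1)u$, up to
$O(|u^{\nu}\ln u|)$.
Thus, $u$ is a polynomial in~$v$ with lowest term $v/I_1(1)$, up to $O(|v^{\nu}\ln v|)$.
Applying Lemma~\ref{local_lmm}\ref{at1_it} to~$W_{p+1}$, we obtain $K_p\!\approx\!c_p\Psi_{\nu-p}$ with
\begin{equation}\label{cp_e}
c_p=\frac{(-1)^pV_p(1)\,W_{p-1}(1)}{W_p(1)^2\,I_1(1)^{\nu+1-p}\prod_j\Ga(\al_j)}\,.
\end{equation}
This number is positive by Proposition~\ref{wronsk_prp}.

\section{Asymptotic Computations}
\label{asympt_sec}

\subsection{Associativity Relations}
\label{wdvv_subs}

For a tuple $B$ of positive integers, denote its length by~$|B|$ and let
$$\be(B)=\sum_{b\in B}(b\!-\!1),\qquad p(B)=\be(B)+2,\qquad \ka_B=\prod_{b\in B}\ka_b.$$
If $|B|\!\ge\!2$ and $p(B)\!<\!D$, the tuple $(B,D\!-\!p(B))$ is admissible, and we set
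$$G(B)=\ka_B\,Z\big(B,D\!-\!p(B)\big)=\cZ\big(B,D\!-\!p(B)\big)\big/\ka_{D-p(B)}.$$
By~\eqref{2pt_e}, the $b$th power of $H$ in the small quantum cohomology of~$X$ is $\ka_bH^b$.
Along with the divisor relation, this gives
\begin{equation}\label{Gdiv_e}
G(b_1,b_2)=\ka_{b_1+b_2},\qquad G(1,B)=\prt G(B)-(\prt\ln\ka_B)\,G(B).
\end{equation}
In particular, $\cZ(b_1,b_2,b_3)\!=\!\ka_D$ by~\eqref{Yuk_e}.
Suppose $b_1,\ldots,b_4$ are positive integers and $S$ is a tuple of positive integers such that
\begin{equation}\label{4cond_e}
b_1+b_2+b_3+b_4+\be(S)=D.
\end{equation}
Primitive classes do not contribute to the WDVV relation for these insertions.
This relation thus states that
\begin{equation}\label{wdvv_e}
\sum_{S=S'\sqcup S''}\!\!\!G(b_1,b_2,S')\,G(b_3,b_4,S'')\qquad
\hbox{is symmetric in}~~b_1,b_2,b_3,b_4.
\end{equation}
Here and below, such sums run over the splittings of the set of indices of~$S$.

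\begin{lmm}\label{Gstr_lmm}
If $|B|\!\ge\!2$ and $p\!=\!p(B)\!<\!D$, then
$$G(B)=\sum_{i=0}^{|B|-2}\!P_i\,\prt^i\ka_p\qquad\hbox{with}\quad P_{|B|-2}=1.$$
Each $P_i$ is a polynomial in the series $\prt^s\ln\ka_q$ with $s\!\ge\!1$ and $q\!<\!p$.
It is homogeneous of weight $|B|\!-\!2\!-\!i$, if $\prt^s\ln\ka_q$ is assigned weight~$s$.
\end{lmm}

{\it Proof:} We induct on $|B|$ and, for $|B|$ fixed, on~$p$.
All entries of $B$ are less than~$p$.
Thus, \eqref{Gdiv_e} settles the case $|B|\!=\!2$ and the case when some entry is~$1$.
Otherwise, write $B\!=\!(b_1\!+\!1,b_3,S)$ and take $b_2\!=\!1$ and $b_4\!=\!D\!-\!p$.
If $q\!=\!p(b_1,b_2,S')$, then
$$G(b_3,b_4,S'')=\ka_{b_4}\,G(q,b_3,S'')\big/\ka_q.$$
Interchanging $b_2$ and $b_3$ in~\eqref{wdvv_e}, we thus obtain
$$\sum_{S=S'\sqcup S''}\!\!\frac{G(b_1,1,S')}{\ka_q}\,G(q,b_3,S'')
=\sum_{S=S'\sqcup S''}\!\!\frac{G(b_1,b_3,S')}{\ka_{q'}}\,G(q',1,S''),$$
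where $q'\!=\!p(b_1,b_3,S')$.
Both $q$ and $q'$ are less than~$p$.
The terms with $S'\!=\!\emptyset$ are $G(B)$ and $G(b_1\!+\!b_3,1,S)$.
The latter has the required form, since it has an entry~$1$.
In every other term, the inductive assumption applies to both factors.
The first factor is then a polynomial of weight $|S'|\!\ge\!1$ in the allowed series,
and the second involves derivatives of $\ka_p$ of order at most $|S''|\!<\!|B|\!-\!2$.

\subsection{Proof of Lemma~\ref{high_lmm}}
\label{high_subs}

The first claim is immediate from Lemmas~\ref{anal_lmm} and~\ref{Gstr_lmm}.
Suppose $b_1\!>\!\nu$.
Let $B\!=\!(b_2,\ldots,b_k)$, so that $p(B)\!=\!p$ and $2\!\le\!p\!\le\!D/2$.
Since $\ka_p\!=\!\ka_{p-1}K_p$, Lemma~\ref{Gstr_lmm} gives
\begin{equation}\label{highexp_e}
Z(\bb)=\frac{G(B)}{\ka_B}=\sum_{i=0}^{k-3}\tilde P_i\,\prt^iK_p
\qquad\hbox{with}\quad \tilde P_{k-3}=\frac{\ka_{p-1}}{\ka_B}\,.
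\end{equation}
Each $\tilde P_i$ is a polynomial in the series $K_q^{\pm1}$ with $q\!<\!p$ and their derivatives.
Every monomial in it contains $k\!-\!3\!-\!i$ derivatives in total.

Let $\ga\!=\!\nu\!-\!p$ and $\ga'\!=\!\ga\!+\!\frac34\!>\!0$.
By Lemma~\ref{anal_lmm}, each $K_q^{\pm1}$ with $q\!<\!p$ is a polynomial in~$v$ up to
$O(|v|^{\ga'})$.
Since $\ga'\!>\!0$, it follows that $\tilde P_i$ is a polynomial in~$v$ up to
$O(|v|^{\ga'-(k-3-i)})$.
On the other hand, $\prt^iK_p\!\approx\!c_p\Psi_{\ga-i}$.
We substitute these expansions into~\eqref{highexp_e}.
The error term of $\tilde P_i$ contributes
$$O\big(|v|^{\ga'-(k-3)}\big)+O\big(|v|^{\ga+\ga'-(k-3)}|\ln v|\big).$$
The polynomial part of $\tilde P_i$ contributes a polynomial and a term
$O(|v|^{\ga-(k-3)+\delta})$ with $\delta\!>\!0$, except that for $i\!=\!k\!-\!3$ there is also
the term
$$\frac{\bar\ka_{p-1}}{\bar\ka_{b_2}\cdots\bar\ka_{b_k}}\,c_p\Psi_{\ga-(k-3)}(v).$$
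This proves Lemma~\ref{high_lmm}.

\subsection{Some Properties of the Numbers $\La(\bb)$}
\label{La_subs}

\begin{prp}\label{La_prp}
The numbers $\La(\bb)$ are symmetric in the entries of~$\bb$ and have the following properties:
\begin{enumerate}[label=(L\arabic*)]
\item\label{Ldiv_it} $\La(1,\bb)\!=\!\La(\bb)$;
\item\label{Lvan_it} $\La(\bb)\!=\!0$ if some entry of $\bb$ exceeds~$\nu$;
\item\label{Lpos_it} if no entry exceeds~$\nu$, then $\La(\bb)\!>\!0$, and
$\La(\bb)\!=\!1$ if in addition $k\!=\!3$;
\item\label{Lsym_it} if \eqref{4cond_e} holds, the following expression is symmetric in
$b_1,b_2,b_3,b_4$:
\begin{equation}\label{Lsym_e}
\La(b_1\!+\!b_2,b_3,b_4,S)+\La(b_1,b_2,b_3\!+\!b_4,S)
+\!\!\!\sum_{\substack{S=S'\sqcup S''\\ p(b_1,b_2,S')=D/2}}\!\!\!
\frac{(\frac12)_{|S'|}(\frac12)_{|S''|}}{|S|!}\,.
\end{equation}
\end{enumerate}
\end{prp}

{\it Proof:} The symmetry and~\ref{Ldiv_it} are clear, as $h_0\!=\!g_0\!=\!1$.
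Note that
$$2h_{\be_1+\be_2+1}=\big(w_1^{b_1}\!+\!w_2^{b_1}\big)h_{\be_2}
+\big(w_1^{b_2}\!+\!w_2^{b_2}\big)h_{\be_1}.$$
Therefore,
\begin{equation}\label{hsym_e}
h_{\be_1+\be_2+1}h_{\be_3}h_{\be_4}+h_{\be_1}h_{\be_2}h_{\be_3+\be_4+1}
\qquad\hbox{is symmetric in}~~b_1,b_2,b_3,b_4.
\end{equation}
Suppose $D$ is odd.
The sum in~\eqref{Lsym_e} is then empty, and \eqref{hsym_e} gives~\ref{Lsym_it}.
Since $\sum\be_i\!=\!2M$ for an admissible tuple, \ref{Lvan_it} and~\ref{Lpos_it} follow from
the Clebsch-Gordan rule.

For the rest of the proof, $D$ is even, so that $\sum\be_i\!=\!2M\!+\!1$.
Since $h_{\be}\!-\!g_{\be}\!=\!\omega h_{\be-1}$,
\begin{equation}\label{telesc_e}
\La(\bb)=\sum_{j=1}^k\cL\Big(\big[w_1^Mw_2^M\big]\,g_{\be_1}\cdots g_{\be_{j-1}}H_j\Big),
\qquad\hbox{where}\quad H_j=h_{\be_j-1}h_{\be_{j+1}}\cdots h_{\be_k}.
\end{equation}
The summands with $j\!=\!1,2$ vanish, because $\cL(1)\!=\!\cL(\si)\!=\!0$.

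\ref{Lvan_it} If $\be_1\!>\!M$, the monomial $w_1^Mw_2^M$ does not occur in any multiple
of~$g_{\be_1}$.
Thus, all summands in~\eqref{telesc_e} vanish.

\ref{Lpos_it} By~\ref{Ldiv_it}, we can assume that $1\!\le\!\be_i\!\le\!M$ for all~$i$.
Fix~$j$, let $J\!=\!(b_1,\ldots,b_{j-1})$, and denote by $H_j[i]$ the coefficient of the monomial
of $H_j$ of degree~$i$ in~$w_1$.
The polynomial $H_j$ has degree $2M\!-\!\be(J)$.
As a product of characters of $\textnormal{SL}_2$, it has positive, symmetric, and unimodal
coefficients.
In particular,
$$H_j[M\!-\!\be(J)]=H_j[M]\le H_j[M\!-\!\be(J')]$$
for every subtuple $J'$ of~$J$.
Since $\cL((\si\!+\!\tau)^{j-1})\!=\!0$, the $j$th summand in~\eqref{telesc_e} equals
$$\sum_{J=J'\sqcup J''}\!\!\cL\big(\si^{|J'|}\tau^{|J''|}\big)
\Big(H_j[M\!-\!\be(J')]-H_j[M]\Big).$$
The terms with $J'$ or $J''$ empty vanish, and the others are nonnegative by~\eqref{cL_e}.
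Take the smallest~$j$ such that $\be(J)\!>\!M$; then $3\!\le\!j\!\le\!k$ and $H_j[M]\!=\!0$.
For $J''\!=\!(b_{j-1})$, both $\be(J')$ and $\be(J'')$ are at most~$M$, and so the corresponding
term is positive.
If $k\!=\!3$, then $j\!=\!3$ and $H_3\!=\!h_{\be_3-1}$, so that $\La(\bb)\!=\!2\cL(\si\tau)\!=\!1$.

\ref{Lsym_it} For $i\!=\!1,2$, let
$$g_{\be_s}=\si A_{s,1}+\tau A_{s,2},\qquad\hbox{where}\quad A_{s,i}=w_i^{\be_s}.$$
Then $g_{\be_1+\be_2+1}\!=\!\si w_1A_{1,1}A_{2,1}+\tau w_2A_{1,2}A_{2,2}$.
We expand
\begin{equation}\label{gsum_e}
g_{\be_1+\be_2+1}g_{\be_3}g_{\be_4}+g_{\be_1}g_{\be_2}g_{\be_3+\be_4+1}
\end{equation}
in the sixteen products $A_{1,i_1}A_{2,i_2}A_{3,i_3}A_{4,i_4}$.
The coefficient is $2\si^3w_1$ if all four indices $i_s$ equal~$1$, and $\si^2\tau w_1$ if
exactly three of them do.
The same holds with the roles of $(1,\si)$ and $(2,\tau)$ interchanged.
If exactly two indices equal~$1$, the coefficient is $\si\tau\omega$ when $i_1\!=\!i_2$,
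and zero otherwise.
Thus, \eqref{gsum_e} is the sum of a symmetric expression in $b_1,\ldots,b_4$ and
$$\si\tau\omega\big(w_1^{\be_1+\be_2}w_2^{\be_3+\be_4}+w_2^{\be_1+\be_2}w_1^{\be_3+\be_4}\big).$$
By~\eqref{Laeven_e} and~\eqref{hsym_e}, the sum of the first two terms in~\eqref{Lsym_e} therefore
becomes symmetric after adding
$$\cL\bigg(\si\tau\big[w_1^Mw_2^M\big]
\big(w_1^{\be_1+\be_2}w_2^{\be_3+\be_4}+w_2^{\be_1+\be_2}w_1^{\be_3+\be_4}\big)
\prod_{b\in S}g_{b-1}\bigg).$$
By~\eqref{cL_e} and $D/2\!=\!M\!+\!2$, this is the last term in~\eqref{Lsym_e}.

\subsection{Proof of Lemma~\ref{low_lmm}}
\label{low_subs}

We will call a tuple {\tt low} if none of its entries exceeds~$\nu$.
By~\ref{Lpos_it}, it is sufficient to show that
\begin{equation}\label{lowclaim_e}
\cZ(\bb)=\big(\La(\bb)+o(1)\big)\frac{A\,(k\!-\!3)!}{v^{k-2}}
\end{equation}
for every low admissible tuple of length $k\!\ge\!3$.
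We induct on~$k$ and, for $k$ fixed, on the first entry.
If $k\!=\!3$, then $\cZ(\bb)\!=\!\ka_D$, and \eqref{lowclaim_e} follows from~\eqref{kalim_e}
and~\ref{Lpos_it}.
If $k\!\ge\!4$ and some entry is~$1$, it follows from
$$\cZ(1,B)=\prt\cZ(B)-(\prt\ln\ka_B)\,\cZ(B),$$
along with \eqref{slow_e}, \ref{Ldiv_it}, and the inductive assumption.

In the remaining case, we write the tuple as $(b_1\!+\!1,b_3,b_4,S)$ with $b_1\!\ge\!1$,
and set $b_2\!=\!1$.
Thus, $|S|\!=\!k\!-\!3$ and \eqref{4cond_e} holds.
We evaluate each term of~\eqref{wdvv_e} up to $o(|v|^{-|S|-1})$.
Let $p\!=\!p(b_1,b_2,S')$, so that $p(b_3,b_4,S'')\!=\!D\!-\!p$.
There are three possibilities.

\begin{enumerate}[label=(\roman*)]
\item Suppose $p\!\le\!\nu$.
The term then equals
$$\frac{G(b_1,b_2,S')}{\ka_p}\,\cZ(p,b_3,b_4,S'').$$
If $S'\!=\!\emptyset$, this is $\cZ(b_1\!+\!b_2,b_3,b_4,S)$.
Otherwise, the first factor is $o(|v|^{-|S'|})$ by Lemma~\ref{Gstr_lmm} and~\eqref{slow_e}.
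The second is $O(|v|^{-|S''|-1})$ by the induction on~$k$, and so the term is negligible.

\item Suppose $D\!-\!p\!\le\!\nu$.
In the same way, the term is $\cZ(b_1,b_2,b_3\!+\!b_4,S)$ if $S''\!=\!\emptyset$ and is
negligible otherwise.

\item Suppose $p\!=\!D/2$.
By \eqref{Yuk_e} and~\eqref{kalim_e}, $\ka_p\!\sim\!(A/v)^{1/2}$.
By Lemma~\ref{Gstr_lmm} and~\eqref{slow_e}, the term is asymptotic to
$$\prt^{|S'|}(A/v)^{1/2}\cdot\prt^{|S''|}(A/v)^{1/2}
=\frac{(\frac12)_{|S'|}(\frac12)_{|S''|}}{|S|!}\cdot\frac{A\,|S|!}{v^{|S|+1}}\,.$$
\end{enumerate}

Up to $o(1)$, the sum~\eqref{wdvv_e} divided by $A|S|!\,v^{-|S|-1}$ is thus obtained
from~\eqref{Lsym_e} by replacing $\La(\cdot)$ with $\cZ(\cdot)\,v^{|S|+1}/(A|S|!)$ for each low tuple.
The tuples that are not low contribute to neither expression, by~\ref{Lvan_it}.
The same applies with $b_2$ and $b_3$ interchanged.
Denote by $\mathcal E(\cdot)$ the difference
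$$\frac{v^{|S|+1}}{A\,|S|!}\,\cZ(\cdot)-\La(\cdot)$$
for a low tuple, and set $\mathcal E(\cdot)\!=\!0$ for any other tuple.
By~\eqref{wdvv_e} and~\ref{Lsym_it},
$$\mathcal E(b_1\!+\!1,b_3,b_4,S)+\mathcal E(b_1,1,b_3\!+\!b_4,S)
=\mathcal E(b_1\!+\!b_3,1,b_4,S)+\mathcal E(b_1,b_3,b_4\!+\!1,S)+o(1).$$
The second and third tuples have an entry~$1$, and the fourth has a smaller first entry.
The corresponding terms therefore tend to zero, and so does the first.
This establishes~\eqref{lowclaim_e} and completes the proof of Theorem~\ref{main_thm}.

\end{document}
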